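\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Holonomy asymptotics for arbitrary\\[2mm] families of flat connections}
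\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the form of the asymptotics of the monodromy for every family of flat connections on a compact Riemann surface that is meromorphic in a parameter $\epsilon$. The rank and the loop are arbitrary. The leading Higgs field may be nilpotent or have a singular or non-reduced spectral curve. Away from finitely many directions, a trace of holonomy that is not identically zero is the exponential of a finite combination of terms $\epsilon^{-a}$ and $\epsilon^{-a}\log\epsilon$ with $a$ rational, multiplied by a quotient of two non-zero asymptotic series in powers of $\epsilon$ and $\log\epsilon$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Holonomy and the WKB method}

Let $C$ be a compact Riemann surface. Twistor lines and conformal limits attach to a Higgs bundle $(\mathcal E,\varphi)$ on $C$ families of flat connections
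\begin{equation}\label{eq:family}
\nabla_\epsilon=\epsilon^{-1}\varphi+D+\epsilon\psi ,
\end{equation}
and one would like to know their holonomy as $\epsilon\to0$. The WKB method applies to loops $\gamma$ along which the eigenvalues of $\varphi$ have distinct real parts. Along such a \emph{WKB curve} the holonomy grows like $\exp(Z_\gamma/\epsilon)$, where $Z_\gamma$ is a period of the spectral curve \cite{GMN,KNPS,BDHH}. Schulz \cite{Sch} extended the method to nilpotent $\varphi$. He found a gauge in which the leading term is a fractional power of $\epsilon$ times a secondary Higgs field, and obtained growth like $\exp(Z_\gamma\epsilon^{-1/2})$ along WKB curves in rank two. He expected that in every rank each loop obeys a law of this kind \cite[Section 4.1]{Sch}. The application he had in view, Simpson's closedness conjecture, has since been proved in rank two \cite{DS} and, by other means, in general \cite{Hu}. Those proofs do not describe the holonomy of a given loop.

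There are two obstacles. The leading Higgs field can have repeated eigenvalues and arbitrarily degenerate turning points. More seriously, for a general loop the local WKB formulas express the trace as a sum of exponentials whose coefficients may cancel to all orders. The trace is then governed by remainders, about which the local formulas say nothing. Simpson \cite{Sim91} overcame this with the Laplace transform for pencils $\nabla+\epsilon^{-1}\varphi$ with diagonal $\varphi$. In \cite{Sim04} he treated pencils with generic $\varphi$ and showed that their exponential growth is described by a polygon. He left open the form of the asymptotic expansion, as well as the case of other families. For Schr\"odinger equations with simple turning points the remainders are controlled by exact WKB analysis; see \cite{Nik}.

\subsection{Meromorphic families}

A \emph{meromorphic family} is a holomorphic vector bundle on $C\times\Delta$, where $\Delta$ is a disc, with a connection along $C$ that is holomorphic for $\epsilon\ne0$ and has a pole of finite order at $\epsilon=0$. In a local coordinate and frame, its flat sections solve
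\begin{equation}\label{eq:ode}
\frac{dY}{dx}=A(x,\epsilon)Y,\qquad \epsilon^hA\text{ holomorphic}.
\end{equation}
The families \eqref{eq:family} are examples, with holomorphic structure given by the $(0,1)$-part of $D+\epsilon\psi$. Families containing fractional powers of $\epsilon$ become examples after a change of parameter.

A \emph{monodromy function} is a polynomial in the matrix entries of the parallel transports along finitely many paths, with coefficients that are meromorphic at $\epsilon=0$. The main example is $\Tr\Hol_\gamma(\nabla_\epsilon)$.

\subsection{Main results}

By a trigonometric polynomial we mean a finite sum $\sum c_je^{i\omega_jz}$ with $\omega_j\in\R$. Nilsson functions are defined in Section~\ref{sec:nilsson}. They have asymptotic expansions in terms $\epsilon^\beta(\log\epsilon)^j$ with $\beta\in\C$.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{Let $f\not\equiv0$ be a monodromy function of a meromorphic family. There are finitely many rays from $\epsilon=0$ such that on each open sector between them
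\begin{equation}\label{eq:main}
f(\epsilon)=e^{q(\epsilon)}\,\epsilon^{\alpha}(\log\epsilon)^{p}\,\big(\Theta(\log\epsilon)+o(1)\big),
\qquad q(\epsilon)=\sum_{a}(Z_a+Z'_a\log\epsilon)\,\epsilon^{-a},
\end{equation}
uniformly on closed subsectors. The sum is over finitely many positive rational numbers, $\alpha\in\R$ and $p\in\Z$. The function $\Theta$ is a non-zero quotient of trigonometric polynomials without poles over the sector. To all orders, there are Nilsson functions $\nu_1,\nu_2$ with non-zero expansions such that
\begin{equation}\label{eq:allorders}
\nu_2\,e^{-q}f=\nu_1+O\big(\exp(-|\epsilon|^{-\delta})\big),\qquad\delta>0 .
\end{equation}
The exponents $q$ of the traces of all loops lie in one finitely generated group.}
\medskip

The factor $\Theta$ collects powers $\epsilon^\beta$ that have the same real part. The group in the last sentence is generated by the singular parts of integrals of approximate eigenvalues, which take the place of the periods of the spectral curve.

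Thus a cancellation either makes $f$ vanish identically or leaves a term of the same standard shape. Suppose that the family is gauge equivalent to one with a pole of order $a\in\Q_{>0}$, as in \cite[Section 4.1]{Sch} with $a=(m-1)/m$. Then $q=Z_\gamma\epsilon^{-a}+o(\epsilon^{-a})$ for every loop with non-zero trace, where $Z_\gamma$ depends on the sector and may vanish (Corollary~\ref{cor:order}). This is the law expected by Schulz, and \eqref{eq:main} gives the form of all corrections to it. Logarithms do occur in $q$, as an example in genus two shows. We also find that every monodromy function has a rational order of growth, and that in almost every direction the eigenvalues of all holonomies have asymptotics of the same type (Corollary~\ref{cor:eigen}).

We do not give a rule for which exponent belongs to a given loop. The formula \eqref{eq:main} is not asserted on the exceptional rays, and we do not treat connections with poles on $C$.

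\subsection{The method}

For each narrow sector in $\epsilon$ we cut $C$ into finitely many cells and split the flat bundle over each cell by algebraic conditions. After explicit exponentials are removed, the parallel transports become finitely many functions of small growth, which we call a \emph{chart}. The charts of two sectors are algebraically related, since they describe the same monodromy, and each is a Lipschitz function of the other.

A polynomial in a chart may be exponentially small. The \emph{defect} of the chart is the growth rate of the part of such a polynomial that explicit exponentials cannot account for. Valuation theory shows that the defect does not depend on the chart, so it is a function on the whole circle of directions. It is negative, and by the Phragm\'en--Lindel\"of principle it is trigonometrically convex. Hence it equals $-\infty$. We repeat this argument at each order of growth.

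The local ingredients are variants of known ones. The decomposition into rescaled regions goes back to Iwano and Sibuya \cite{IS}; see also \cite{Was,BM}, and \cite{Ked} for the non-archimedean counterpart. The splittings are of Levinson's type \cite{Lvs}. The use of Phragm\'en--Lindel\"of for functions with exponentially small jumps is modelled on \cite{Ily,MR}. Kontsevich and Soibelman \cite{KS} proposed to derive resurgence from nonlinear gluing maps between sectors. What is new here is the comparison of charts for an arbitrary family and the argument with the defect.

\medskip
\noindent\textbf{Structure:} Section~\ref{sec:background} collects facts about functions on sectors. Section~\ref{sec:normal} gives local normal forms and Section~\ref{sec:charts} constructs the charts. Cancellations are analysed in Section~\ref{sec:cancel}, which is the core of the paper. The main theorem follows in Section~\ref{sec:main}, and Section~\ref{sec:example} contains the example. The valuation theory is in Appendix~\ref{app}.

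\section{Functions on sectors}\label{sec:background}

From now on $t=1/\epsilon$, and we replace $t$ by a root of itself whenever convenient. Functions of $t$ are germs at infinity on rays or sectors. Estimates on an open sector are uniform on closed subsectors. The letters $M,N$ denote large constants and $c,\delta$ small positive ones. A function is \emph{moderate} if it is $O(|t|^N)$ and \emph{negligible} if it is $O(\exp(-|t|^\delta))$.

\subsection{Scales and indicators}

The \emph{scales} are the following functions of $r=|t|$:
\[
\sigma_0=\log r,\qquad\sigma_{2a-1}=r^a,\qquad\sigma_{2a}=r^a\log r\qquad(a=1,2,\dots).
\]
An \emph{exponent} is a finite sum $q=\sum_{a\ge1}(Z_a+Z_a'\log t)t^a$.

Let $\sigma$ be $r^a$ or $r^a\log r$ with $a>0$, and let $g$ be holomorphic on an open sector with $\log|g|\le M\sigma$. Its $\sigma$-\emph{indicator} is
\[
h_g(\theta)=\limsup_{r\to\infty}\sigma(r)^{-1}\log|g(re^{i\theta})| .
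\]
We recall from \cite[Chapter I]{Lev} that $h_g$ is either identically $-\infty$ or finite and continuous, and that the upper limit is locally uniform. Moreover $h_g$ is \emph{trigonometrically convex}: if a sinusoid $\ell(\theta)=\Re(\omega e^{ia\theta})$ bounds $h_g$ from above at both ends of an arc shorter than $\pi/a$, then it does so on the arc. Two consequences will be used. If $h_g\le0$, and $h_g<0$ somewhere, then $h_g<0$ everywhere. If $h_g=\ell$ near $\theta$, then $h_g\ge\ell$ at all directions closer to $\theta$ than $\pi/a$.

We also use \emph{Cartan's estimate} from the same chapter. Let $D$ be a compact subset of a domain on which $g$ is holomorphic with $|g|\le1$, and let $\max_D|g|\ge e^{-L}$. Then $|g|\ge\delta^{ML}$ on $D$ outside discs whose radii add up to $\delta<1/2$. Here $M$ depends only on $D$ and the domain.

\subsection{Nilsson functions}\label{sec:nilsson}

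In this subsection functions are taken modulo negligible ones. A moderate function $g$ on the Riemann surface of $\log t$ is \emph{almost holomorphic} if on each disc of radius $1$ it differs from a holomorphic function by a negligible error. A partition of unity makes it smooth with negligible $\bar\partial g$. It can then be made holomorphic on any given sector, by subtracting $e^{-t^\delta}$ times the Cauchy transform of $e^{t^\delta}\bar\partial g$.

Let $\cG$ be the ring of almost holomorphic functions that are single-valued in some $t^{1/N}$. By the Cauchy--Pompeiu formula, such a function has an asymptotic Laurent series in $t^{-1/N}$ whose remainder of order $j$ is at most $(Mj^M|t|^{-1/N})^j$. Optimizing in $j$ shows that the function is negligible if the series vanishes. This is a form of the Ramis--Sibuya theorem \cite{RS}.

\begin{deff}
A \emph{Nilsson function} is a function $\Tr(F\,t^\Gamma)$, where $F$ and $\Gamma$ are square matrices over $\cG$ and $\Gamma$ is bounded.
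\end{deff}

Direct sums and tensor products show that these functions form a ring.

\begin{lem}\label{lem:nilsson}
A Nilsson function has an asymptotic expansion in terms $t^\beta(\log t)^j$. Unless the function is negligible, the expansion is non-zero, and the function equals $t^\alpha(\log t)^p(\Theta(\log t)+o(1))$ with $\alpha\in\R$ and a trigonometric polynomial $\Theta\ne0$.
\end{lem}

\begin{proof}
Split $\Gamma$ by the spectral projectors belonging to the eigenvalues $\beta$ of $\Gamma(\infty)$. These have entries in $\cG$. After moving rational powers of $t$ into $F$, we may assume that distinct $\beta$ are incongruent modulo $\Q$. The part belonging to $\beta$ is
\[
t^\beta\sum_{j\ge0}\Tr\big(F_\beta(\Gamma-\beta)^j\big)\frac{(\log t)^j}{j!},
\]
where $F_\beta$ is $F$ times the projector. On the image of the projector $\Gamma(\infty)-\beta$ is nilpotent, so this gives an asymptotic expansion. If the total expansion vanishes, so does that of each trace in the sum, and these traces are negligible. Since $t^{\Gamma-\beta}$ is a polynomial in $\Gamma-\beta$ of bounded degree with moderate coefficients, the function is negligible.
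\end{proof}

\section{Local normal forms}\label{sec:normal}

\subsection{A finite list of gauges}

Let $\mathcal F$ be an algebraically closed differential field of characteristic zero. Let $(V,\nabla)$ be a differential module of rank $n$ over $\mathcal F$ with a cyclic vector $e$.

\begin{lem}\label{lem:list}
Let $|\cdot|$ be a non-archimedean absolute value on $\mathcal F$, trivial on $\Q$, and let $m\in\mathcal F^\times$ satisfy $|\partial g|\le|m||g|$ for all $g$. Then there are a decomposition $V=\bigoplus V_i$, elements $\lambda_i\in\mathcal F$, and bases $(m^{-k}e_{i,k})_{k\ge0}$ of the $V_i$, in which $\nabla$ has matrix $\bigoplus\lambda_i\,\mathrm{id}+B$ with
\[
|B|\le|m|<|\lambda_i-\lambda_j|\qquad(i\ne j).
\]
The data $(\lambda_i,e_{i,k})$ range over a finite set that does not depend on $|\cdot|$ or $m$. They are permuted by any automorphism of $(\mathcal F,V,\nabla,e)$ that preserves $|\cdot|$.
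\end{lem}

\begin{proof}
Put $\mu=|m|$. For $\varrho\ge\mu$ let $\|\cdot\|_\varrho$ be the norm for which the vectors $\nabla^ke$, $k<n$, are orthogonal of length $\varrho^k$. Call $\varrho$ admissible if $\|\nabla\|_\varrho\le\varrho$. Equivalently, the monic polynomial $P$ of degree $n$ with $P(\nabla)e=0$ has all roots of size at most $\varrho$. We prove the lemma by induction on $n$, together with the following claim: for admissible $\varrho_0$, the norm making the final basis orthonormal is within a factor $(\varrho_0/\mu)^{N(n)}$ of $\|\cdot\|_{\varrho_0}$.

Subtract from $\nabla$ the mean of the roots of $P$. This does not change $\|\cdot\|_{\varrho_0}$, and the roots of the new $P$ add up to zero. Let $\varrho\le\varrho_0$ be the least admissible number now. The norms for $\varrho$ and $\varrho_0$ differ by at most $(\varrho_0/\mu)^n$. If $\varrho=\mu$, take the basis $m^{-k}\nabla^ke$.

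If $\varrho>\mu$, group together roots whose distance is less than $\varrho$, and write $P=\prod P_J$ accordingly. There are at least two groups, because the roots add up to zero. In the basis $\nabla^ke$ we have $\nabla=\partial+Z$ with $Z$ the companion matrix. Write $e=\sum e_J$ with $P_J(Z)e_J=0$. By the Chinese remainder theorem over the valuation ring, the vectors $Z^ke_J$ with $k<\deg P_J$ are orthogonal for $\|\cdot\|_\varrho$ and have length $\varrho^k$. In this basis $\nabla=\partial+\bigoplus Z_J+B$ with $\|B\|\le\mu$.

On off-diagonal blocks $\operatorname{ad}Z$ has an inverse of norm $1/\varrho$. Let $H$ be the off-diagonal solution of $[Z,H]=-B_{\rm off}$. The gauge transformation $1+H$ preserves the norm and the bound on $B$, and multiplies $\|B_{\rm off}\|$ by at most $\mu/\varrho$. Repeat this $2N(n-1)$ times. Each diagonal block is now a differential module whose first basis vector is cyclic and defines the given norm, and $\varrho$ is admissible for it. Apply the induction hypothesis to these blocks. In the resulting bases the off-diagonal blocks still have norm at most $\mu$. The $\lambda_i$ obtained from the block $J$ are at distance less than $\varrho$ from the roots of $P_J$, which gives their separation.

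The absolute value entered only through finitely many groupings of roots and decisions to stop. All other steps are canonical. This proves the last two assertions.
\end{proof}

\subsection{Bodies and necks}

Fix a point of $C$ with a coordinate $x$. Apply the lemma to \eqref{eq:ode} over the algebraic closure of the field of meromorphic germs at $(x,\epsilon)=(0,0)$, with a cyclic vector defined over that field. For every possible outcome, list the $\lambda_i$, their differences, the entries of the change to the basis $(e_{i,k})$ and of its inverse, and the entries of $\nabla-\bigoplus\lambda_i$ in that basis. Omit those that vanish identically. The zeros, poles and branch points of these finitely many functions lie on $\epsilon=0$ and on finitely many curves $x=s(\epsilon)$ with $s(0)=0$. Let $\mathcal S$ consist of these Puiseux series and $0$.

For $s\in\mathcal S$ and rational $\beta\ge0$, expansion in $\epsilon$ with $(x-s)/\epsilon^\beta$ held fixed defines an absolute value. The lemma applies to it with $m=\epsilon^{-\beta}$ or with $m=1/(x-s)$. Choose rational numbers $0=\beta_0<\dots<\beta_N$ that include the orders of all differences $s-s'$, with $\beta_N\ge h$. Put
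\[
u=(x-s)/\epsilon^{\beta_l},\qquad v=\epsilon^{\beta_{l+1}}/(x-s).
\]
The region where $u$ and $v$ are both small is a \emph{neck}. We use the coordinate $z=\log u$ on it. The listed functions have zeros or singularities there only along $uv=0$. So each is a monomial in roots of $u$ and $v$ times an invertible convergent series in these roots. In particular the logarithm of its absolute value is affine in $\beta\in[\beta_l,\beta_{l+1}]$.

After inserting finitely many more $\beta_l$, no inequality in the lemma, and no inequality between two of the $|\lambda_i-\lambda_j|$, changes inside an interval. The outcome of the lemma at one interior $\beta$, with $m=1/(x-s)$, then serves for the whole neck. Continuation around the neck preserves the absolute value and hence permutes the data.

For $0<l<N$, a \emph{body} is the plane of $z=(x-s)/\epsilon^{\beta_l}$ with the finite limits of the $(s'-s)/\epsilon^{\beta_l}$ removed. On it we use the lemma with $m=\epsilon^{-\beta_l}$. For $l=N$ the body is the whole plane. There the equation already has bounded coefficients, and we take a single $\lambda_i=0$. When several $s$ describe the same region we fix one of them, taking $s=0$ if possible. For $l=0$ we get a normal form on a punctured coordinate disc. Cover $C$ by finitely many such discs, and call the complement of their centres the main body. For small $\epsilon$, the surface is the union of the necks and of compact parts of the bodies.

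After passing to a root of $t$ and adjusting signs, we have obtained the following.

\begin{prop}\label{prop:normal}
On each neck, and near each point of a body, a moderate gauge transformation with moderate inverse brings \eqref{eq:ode} to the form
\[
\frac{dY}{dz}=(\Lambda+B)Y,\qquad\Lambda=\bigoplus\lambda_i\,\mathrm{id}_{V_i},\qquad B\text{ bounded}.
\]
On a body all data are holomorphic in $z$ and meromorphic in $\epsilon$. For $i\ne j$ one has $\lambda_i-\lambda_j=t^\kappa(\omega(z)+o(1))$ with $\kappa>0$ and $\omega$ nowhere zero.

On a neck all data are monomials times convergent series in roots of $u,v$. Continuation around the neck permutes the $V_i$ together with their bases and the $\lambda_i$. For $i\ne j$,
\[
\lambda_i-\lambda_j=\omega\,u^{-a}v^{-b}(1+o(1))\qquad\text{as }(u,v)\to0,
\]
where $\omega\in\C^\times$, $a,b\ge0$ and $(a,b)\ne0$. The pairs $(a,b)$ that occur are totally ordered componentwise.
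\end{prop}

The sizes of the differences organize the indices into a tree of \emph{clusters}. A cluster $I$ with more than one element has a \emph{gap} $\rho_I$, equal to $|t|^\kappa$ or $|u|^{-a}|v|^{-b}$, and is partitioned into \emph{children}. One has $|\lambda_i-\lambda_j|\asymp\rho_I$ for indices in different children, and $\lambda_i-\lambda_j=o(\rho_I)$ within one child.

The \emph{scale} of $I$ is the order of $\int\rho_I|dz|$ along the neck, or across a compact part of the body. It is a power of $|t|$, multiplied by $\log|t|$ on a neck with $a=b$. We may assume that it is one of the $\sigma_k$. Single indices have scale $\sigma_0$. We write $V_J=\bigoplus_{i\in J}V_i$, denote the projector onto it by $P_J$, and let $\lambda_J$ be one of the $\lambda_i$ with $i\in J$.

\section{Charts for the monodromy}\label{sec:charts}

\subsection{Cells}

Fix a direction $\theta$ and let $\arg t$ vary in a short arc around it. A curve is \emph{transverse} for a pair $i\ne j$ if $|\Re((\lambda_i-\lambda_j)\dot z)|\ge c|\lambda_i-\lambda_j||\dot z|$ along it.

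On a neck, $uv$ is a power of $\epsilon$, so $\lambda_i-\lambda_j\approx\omega t^\kappa e^{(b-a)z}$. Its argument is nearly an affine function of $\Im z$. If $a\ne b$, all horizontal lines outside a discrete set are transverse. If $a=b$, all of them are, unless $\omega e^{i\kappa\theta}$ is imaginary. In that case we call $\theta$ a \emph{wall}, and we call the smallest cluster containing $i$ and $j$ \emph{critical}. There are finitely many walls.

We modify the tree below a critical cluster by grouping its children. Two children lie in the same group if the corresponding $\omega e^{i\kappa\theta}$ is real, and the groups become the new children. Clusters that are not critical, including the new ones, are \emph{ordinary}. Now vertical lines are transverse for pairs that are separated at a critical cluster. Generic horizontal lines are transverse for pairs that are separated at an ordinary one.

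Choose a closed polygon winding once around the neck, with short, nearly vertical edges that are transverse for all pairs. This is possible by alternating between opposite slopes. We require transversality also for the pairs of the two adjacent bodies, whose arguments have the same form near the neck, and we put the corners at generic heights. Place one copy of the polygon at $|u|\approx1/R$ and one at $|v|\approx1/R$, and join corresponding corners horizontally. This cuts the neck into long parallelograms. The constant $c$ does not depend on the large number $R$. As $t$ varies we keep the two polygons fixed in the coordinates of the bodies and let the long sides bend slightly.

Cut the remaining compact parts of the bodies into small polygons, with edges transverse for all normal forms in use there. Slice each polygon through its corners, in one transverse direction, into triangles and trapezoids.

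All these pieces are called \emph{cells}. A cell is swept out by transverse slices that run between two of its sides. All its edges are transverse, except that the long sides in a neck need not be so for pairs separated at a critical cluster.

\begin{lem}\label{lem:descend}
Let $J\ne J'$ be children of an ordinary cluster $I$. Each cell has a corner $b_{JJ'}$ from which all its points are reached by paths in the cell with
\[
\Re\big((\lambda_i-\lambda_j)\dot z\big)\le-c\rho_I|\dot z|\qquad(i\in J,\ j\in J').
\]
\end{lem}

\begin{proof}
The function $\Re\int(\lambda_i-\lambda_j)\,dz$ increases along all slices towards the same side, and is monotone along that side. Follow a slice to this side and then follow the side to its upper end. The reversed path has the stated property.
\end{proof}

We call these paths \emph{descending}.

\subsection{Flat splittings}

\begin{prop}\label{prop:split}
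Fix a bound for $B$. Let $R$ be large, the arc short and $|t|$ large. Then over each cell $U$ there are flat subbundles $E_J$, one for each cluster, such that each is the direct sum of those of its children. They depend holomorphically on $t$ and on $B$. Each $E_J$ is the graph of a small map defined on $V_J$, and in the coordinates of $V_J$ its connection is $\Lambda+O(1)$. Denote the flat projectors by $\Pi_{J}=\Pi_{U,J}$. For the children of a cluster $I$ the following holds.
\begin{itemize}
\item[(a)] If $I$ is ordinary, a flat section $y$ of $E_I$ lies in $E_{J'}$ if and only if $P_Jy(b_{JJ'})=0$ for all $J\ne J'$.
\item[(b)] If $I$ is critical and $U$ follows $U'$ around the neck, then $\Pi_{U,J}\Pi_{U',J'}=0$ on their common side for $J\ne J'$.
\end{itemize}
\end{prop}

\begin{proof}
We descend the tree, starting from the whole bundle. A flat subbundle that is a small graph over $V_I$ has connection $\Lambda+O(1)$, because $\Lambda$ is diagonal. So we may identify $E_I$ with $V_I$ and again write its connection as $\Lambda+B$.

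Let $I$ be ordinary. We look for a matrix $W$ with identity diagonal blocks that solves
\begin{equation}\label{eq:riccati}
\frac{dW}{dz}=[\Lambda,W]+BW-W(BW)_{\rm diag}.
\end{equation}
Its block columns then span flat subbundles. For $i\in J$ and $j\in J'$ we impose
\[
W_{ij}(z)=\int_{b_{JJ'}}^z\exp\Big(\int_{z'}^z(\lambda_i-\lambda_j)\Big)\big(BW-W(BW)_{\rm diag}\big)_{ij}(z')\,dz' .
\]
Along a descending path the kernel has integral $O(\eta)$, where $\eta=1/\min\rho_I$ is as small as we like. So the right side is a contraction on holomorphic matrices near the identity, and there is a solution $W=1+O(\eta)$.

Sections of $E_{J'}$ satisfy the conditions in (a). Conversely let $y=\sum_{J\ne J'}y_J$ satisfy them, with $y_J$ a flat section of $E_J$. The function $|P_Jy_J\exp(-\int\lambda_{J'})|$ decreases along descending paths, so it takes its maximum $m_J$ at $b_{JJ'}$. The condition at that corner gives
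\begin{equation}\label{eq:apriori}
m_J\le M\eta\sum_{J''\ne J'}m_{J''}.
\end{equation}
Hence $y=0$.

Let $I$ be critical. Glue the bundles $E_{U,I}$ of consecutive cells by the flat maps $\Pi_{U,I}\colon E_{U',I}\to E_{U,I}$, which are close to the identity. This gives a flat bundle on a finite cover of the neck. Through every point passes a closed, nearly vertical curve. Along it the children are strictly ordered by $\Re(\lambda_i\dot z)$, with differences at least $c\rho_I|\dot z|$, while $B$ is bounded and the finitely many jumps are small. For each division of the children into an upper and a lower set, a narrow cone around the upper coordinate subspace is therefore mapped into itself by the holonomy. The same holds for the lower subspace and the inverse holonomy, and vectors in the first cone grow faster than those in the second. So the eigenvalues of the holonomy fall into groups of different modulus, one for each child $J$, with spectral subspaces close to the $V_J$. Let these subspaces be the $E_J$. They are flat and are preserved by the gluing maps, which is (b).

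Both constructions are holomorphic in the parameters.
\end{proof}

\begin{rmk}\label{rmk:stable}
Let $W'$ be close to the identity and solve \eqref{eq:riccati} up to a negligible error. Let $d$ be the distance, in the metric $\rho_I|dz|$, to the set of corners at which $W'$ violates a boundary condition. The contraction estimate remains valid for the supremum norm with weight $\exp(\frac c2\min(d,|t|^\delta))$. Hence $W-W'$ is negligible wherever $d$ exceeds a positive power of $|t|$.
\end{rmk}

\subsection{Charts and their comparison}

Cover the circle of directions by finitely many open arcs, each with its cells and splittings. We choose the bound in Proposition~\ref{prop:split} so that $B$ may be changed by any matrix of norm at most $1$. The \emph{marked points} are the corners of the cells of all the arcs, together with the end points of the paths in the given monodromy function $f$. They are constant in the coordinates of the bodies. We keep the long sides fixed in these coordinates on sufficiently large compact sets, so that the cells containing a marked point do not depend on $t$. Trivialize the fibres at the marked points by local holomorphic frames, and write $T(b,a)$ for parallel transport from $a$ to $b$ within a cell.

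Let $a,b$ be marked points of one cell. Termwise integration in Proposition~\ref{prop:normal} gives
\[
\int_a^b\lambda_i\,dz=q_i(b,a)+c_1(t)\log t+c_2(t),
\]
where $q_i(b,a)$ is an exponent and $c_1,c_2$ are holomorphic at infinity. Let $\cQ$ be the group generated by these exponents for all branches of $\log t$. It is finitely generated. Put $\cQ_k=\{q\in\cQ:q=O(\sigma_k)\}$, so that $\cQ_0=0$. A direction is \emph{generic} if the leading term $\omega t^a$ or $\omega t^a\log t$ of each non-zero $q\in\cQ$ has $\Re(\omega t^a)\ne0$ there. Only countably many directions are not generic.

Let $F_0$ be a countable field of meromorphic germs at $t=\infty$ containing the coefficients of $f$ and the entries of the $P_J$ at the marked points. Put $K=F_0(e^{\cQ})$.

\begin{deff}
For $k\ge1$, a \emph{$k$-block} is a maximal cluster of scale less than $\sigma_k$. The \emph{$k$-th chart} $\xi^{(k)}$ of an arc is the tuple of entries of the matrices
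\[
\xi_J(b,a)=e^{-q_J(b,a)}\,T(b,a)\,\Pi_J(a),
\]
for all its cells, all $k$-blocks $J$, and all marked points $a,b$ of the cell.
\end{deff}

By Proposition~\ref{prop:split} and Gronwall's inequality, for any two points of a cell,
\begin{equation}\label{eq:blockbound}
\Big|\exp\Big(-\int_a^b\lambda_J\Big)T(b,a)\Pi_J(a)\Big|\le e^{M\sigma_{k-1}} .
\end{equation}
So $\xi^{(k)}$ is holomorphic on the sector and bounded by $e^{M\sigma_{k-1}}$. The entries of $\xi^{(k+1)}$ are linear combinations of those of $\xi^{(k)}$ with coefficients $e^q$, $q\in\cQ_k$. Also $T=\sum_Je^{q_J}\xi_J$, so $f$ is a polynomial in $\xi^{(k)}$ and $e^\cQ$ over $F_0$.

The next proposition is the step that uses the global geometry of $C$.

\begin{prop}\label{prop:compare}
Let $\xi,\xi'$ be the $k$-th charts of two arcs, and fix a generic ray that belongs to both. There is a finite system of polynomial equations over $K$, satisfied by $(\xi,\xi')$, with the following property. Let $t$ be a large point of the ray, and let $(\tilde\xi,\tilde\xi')$ be a complex solution of the system at $t$ with $|\tilde\xi-\xi(t)|\le e^{-M\sigma_{k-1}}$ and $|\tilde\xi'|\le e^{\delta\sigma_k}$. Then
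\[
|\tilde\xi'-\xi'(t)|\le e^{M\sigma_{k-1}}\,|\tilde\xi-\xi(t)| .
\]
\end{prop}

\begin{proof}
We impose three sets of equations on both charts.
\begin{itemize}
\item In each cell, $\xi_J(a'',a')\xi_{J'}(a',a)=\delta_{JJ'}\xi_J(a'',a)$. The idempotents $\xi_J(a,a)$ have trace $\dim V_J$ and add up to $1$.
\item The maps $\sum_Je^{q_J}\xi_J$, for the cells of both arcs, come from a single representation of the fundamental groupoid of $C$ on the marked points.
\item At the clusters above the $k$-blocks, $P_J\Pi_{J'}(b_{JJ'})=0$ in the ordinary case, and (b) of Proposition~\ref{prop:split} holds in the critical case.
\end{itemize}
Let $\tilde T$ and $\tilde\Pi$ be the transports and projectors of the given solution. Put $\Delta=|\tilde\xi-\xi(t)|$, and write $\lesssim$ for an inequality up to a factor $e^{M\sigma_{k-1}}$.

\emph{Step 1: $\tilde T$ is the monodromy of a nearby connection.} In each cell $U$ of the first arc choose a marked point $a_0$, and put $g_U(b)=\sum_J\tilde\xi_J(b,a_0)\xi_J(a_0,b)$. Then $|g_U-1|\lesssim\Delta$ and
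\[
\tilde\xi_J(b,a)=g_U(b)\,\xi_J(b,a)\,g_U(a)^{-1}.
\]
Two adjacent cells give the same $\tilde T$ along a common edge. So the values of $g_U^{-1}g_{U'}$ at its ends belong to one flat automorphism $g$ along the edge.

By \eqref{eq:blockbound}, the component $\Pi_J(g-1)\Pi_{J'}$ varies along the edge like $\exp\int(\lambda_J-\lambda_{J'})$, up to a factor $e^{M\sigma_{k-1}}$. On a transverse edge the modulus of this exponential is monotone. The component is $\lesssim\Delta$ at both ends, hence everywhere. On a long side we use the components $\Pi_{U,J}(g-1)\Pi_{U',J'}$ instead. If $J$ and $J'$ are separated at a critical cluster, this component is zero, since (b) holds for both $\Pi$ and $\tilde\Pi$. The others are bounded as before. Thus $|g-1|\lesssim\Delta$ along all edges.

Regluing the flat bundle along the edges by these automorphisms gives a flat bundle with monodromy $\tilde T$ in the frames given by the $g_U$. On discs of radius $|t|^{-N}$ parallel transport is bounded. So a partition of unity at that scale identifies the new bundle with the old one, and the two connections differ by $\lesssim\Delta$ in $C^2$. On each of our coordinate discs, the Neumann series for the Cauchy transform gives a holomorphic frame of the new bundle within $\lesssim\Delta$ of the old frame. The marked points are at least $|t|^{-N}$ apart, so we can correct this frame by an interpolating polynomial to match the frames at the marked points. On the disc, $\tilde T$ is now the transport of \eqref{eq:ode} with $A$ replaced by a holomorphic matrix $A+A_1$, where $|A_1|\lesssim\Delta$.

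\emph{Step 2: the second chart of this connection is close to $\xi'$.} Proposition~\ref{prop:split} for the second arc applies to $A+sA_1$ for complex $s$ with $|s|\Delta\le e^{-M\sigma_{k-1}}$. It gives a tuple $\xi'_s$ that is holomorphic in $s$ and satisfies $|\xi_s'|\lesssim1$. The Schwarz lemma yields $|\xi'_1-\xi'(t)|\lesssim\Delta$.

\emph{Step 3: $\xi'_1=\tilde\xi'$.} These tuples describe two flat splittings $\Pi$ and $\tilde\Pi$ for the same transports. We show that they agree by descending the tree. At an ordinary cluster this follows from (a) and the equality of ranks.

At a critical cluster, (b) shows that $\tilde\Pi_J$ commutes with the holonomy around the neck, and so with its spectral projectors $\Pi_{J'}$. Hence $\Tr(\tilde\Pi_J\Pi_{J'})$ is the rank of $\tilde\Pi_J\Pi_{J'}$. Let $J\ne J'$, and take $k$-blocks $J_1\subset J$ and $J_2\subset J'$. If $a,b$ are the ends of a long side, then
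\[
\Tr(\tilde\Pi_{J_1}\Pi_{J_2})=e^{q_{J_1}(b,a)-q_{J_2}(b,a)}\,\Tr\big(\tilde\xi'_{J_1}(b,a)\,\xi'_{1,J_2}(a,b)\big).
\]
The exponent has the scale of the cluster, which is at least $\sigma_k$. Since the ray is generic, we can order $a,b$ so that the exponential is at most $e^{-c\sigma_k}$. For small $\delta$ the trace then tends to zero. Therefore $\tilde\Pi_J\Pi_{J'}=0$ for $J\ne J'$, and $\tilde\Pi_J=\Pi_J$.
\end{proof}

\subsection{Expansion of the first chart}

The following result is needed only to describe the factor $e^{-q}f$.

\begin{prop}\label{prop:expand}
Suppose that the central direction of the arc is not a wall. On a generic ray, each entry of $\xi^{(1)}$ differs by a negligible function from a quotient $\nu_1/\nu_2$ of Nilsson functions with $1/\nu_2$ moderate.
\end{prop}

\begin{proof}
Fix a cell $U$. We first construct a second splitting that makes sense for every $\arg t$.

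Where the gap of a cluster is at least $|t|^\kappa$ with $\kappa>0$, we can solve \eqref{eq:riccati} approximately by the iteration
\[
W\mapsto1+(\operatorname{ad}\Lambda)^{-1}\big(dW/dz-BW+W(BW)_{\rm diag}\big).
\]
Iterate $\lfloor|t|^{\kappa/2}\rfloor$ times, shrinking the domain by $c|t|^{-\kappa/2}$ each time. By Cauchy's estimate, successive differences shrink by a factor $O(|t|^{-\kappa/2})$. The last iterate therefore solves \eqref{eq:riccati} up to a negligible error. It is almost holomorphic in $t$, and single-valued in roots of $t$ and, on a neck, of $u$. This handles all clusters on a body.

On a neck, the total ordering in Proposition~\ref{prop:normal} allows us to assume, by symmetry, that all $a$ are positive. The iteration handles the clusters with $b>0$ on the whole neck. It handles all clusters on an annulus at the far end, on which $|v|$ is bounded below. For the remaining clusters $\lambda_i-\lambda_j\approx\omega u^{-a}$. So a horizontal parallelogram slightly larger than $U$, with its near end fixed in the coordinate $u$, is a cell for them whatever $\arg t$ is. On it we use the solution from Proposition~\ref{prop:split}. By Remark~\ref{rmk:stable}, away from the far end of the parallelogram this solution does not depend on the position of that end, and it agrees with the iterated solution on the annulus. Both statements hold up to negligible errors.

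For each index $i$ we obtain a small graph over $V_i$ with connection $\lambda_i+B_i$, where $B_i$ is bounded. At the marked points the graph is given by a matrix over $\cG$. The transport $T_i$ of $B_i$ between two marked points is moderate and almost holomorphic. It is a matrix over $\cG$ unless the points lie at opposite ends of a neck. In that case, when $t$ makes a suitable number $N$ of turns, the far point runs through a closed loop in a finite cover of the annulus. So $T_i$ is multiplied by the holonomy of $B_i$ along this loop. That holonomy and its inverse are bounded matrices over $\cG$, so it equals $e^{2\pi iN\Gamma}$ with $\Gamma$ bounded over $\cG$. Then $t^{-\Gamma}T_i$ is a matrix over $\cG$. In all cases the entries of $T_i$ are Nilsson functions.

Now return to the given ray. A negligible change of $B$ makes the new graphs exactly flat on $U$. By the Schwarz lemma it changes $\xi^{(1)}$ negligibly. The graphs have flat frames $Y_i$ such that $e^{-q_i(b,a_0)}Y_i(b)$ has Nilsson entries at all marked points $b$. Write $b_{ij}$ for the corner belonging to the children that separate $i$ from $j$. Then $E_j$ has a frame
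\[
Y_j+\sum_{i\ne j}e^{(q_j-q_i)(b_{ij},a_0)}\,Y_i\,H_i ,
\]
where the constant matrices $H_i$ are determined by the vanishing of the $V_l$-component at $b_{lj}$ for all $l\ne j$. Multiply the value of this frame at $b$ by $e^{-q_j(b,a_0)}$. The exponentials that remain are the $e^{(q_i-q_j)(b,b_{ij})}$. They are moderate by Lemma~\ref{lem:descend}, so on a generic ray each equals $1$ or is negligible. Up to negligible errors, the $H_i$ therefore solve a square linear system with Nilsson coefficients. The estimate leading to \eqref{eq:apriori} shows that this system has a moderate inverse. The resulting normalized frames have moderate inverses too, since both splittings are small graphs. Cramer's rule now gives the claim.
\end{proof}

\section{Cancellations}\label{sec:cancel}

\subsection{The defect of a chart}

Fix $k\ge1$, write $\xi=\xi^{(k)}$, and put $K'=F_0(e^{\cQ_{k-1}})$. A \emph{test} consists of points $t_n\to\infty$ on a generic ray, numbers $L_n\le\sigma_k(|t_n|)$ with $L_n/\sigma_{k-1}(|t_n|)\to\infty$, and a non-principal ultrafilter on the indices. It assigns to a function $g$ the \emph{degree}
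\[
\deg g=\lim L_n^{-1}\log|g(t_n)|\in[-\infty,\infty],
\]
where the limit is taken along the ultrafilter. Non-zero elements of $K'$ have degree $0$. The entries of $\xi$ have degree at most $0$. Let $\mathcal A(\xi)$ be the local ring of quotients $P(\xi)/Q(\xi)$, where $P,Q$ are polynomials over $K'$ and $\deg Q(\xi)=0$.

\begin{deff}
The \emph{defect} of $\xi$ for the test is
\[
d(\xi)=\sup_g\ \inf_{g'}\ \deg(g-g').
\]
Here $g$ runs over the elements of $\mathcal A(\xi)$ of negative degree, and $g'$ over the finite sums $\sum e^qg_q$ with $g_q\in\mathcal A(\xi)$, $q\in\cQ$ and $\deg e^q<0$.
\end{deff}

The maximal ideal of $\mathcal A(\xi)$ is finitely generated, so $d(\xi)<0$. In Appendix~\ref{app} we deduce the following from Proposition~\ref{prop:compare}.

\begin{prop}\label{prop:defect}
If the ray of a test belongs to two arcs, then their $k$-th charts have the same defect.
\end{prop}

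\subsection{Regular functions}

For each arc put $\cR_k=F_0[e^{\cQ_{k-1}},\xi^{(k)}]$. This is a countable Noetherian ring of holomorphic germs on the sector, and $\cR_{k+1}\subset\cR_k[e^{\cQ_k}]$.

Call $g\in\cR_1$ \emph{slow} if on almost every ray $\log|g|=O(|t|^\eta)$ for all $\eta>0$. Call a function $g$ on the sector \emph{$k$-regular} if a discrete set of directions cuts the arc into subarcs, on almost every ray of which
\begin{equation}\label{eq:regular}
g=e^q\,\frac{g_1}{g_2}\,(1+\text{negligible}).
\end{equation}
Here $q\in\cQ_k$ and the slow functions $g_1,g_2$ depend only on the subarc. Products and quotients of $k$-regular functions are $k$-regular.

\begin{thm}\label{thm:regular}
For every arc and every $k\ge1$:
\begin{itemize}
\item[$(A_k)$] Each element of $\cR_k$ is $(k-1)$-regular or has negative $\sigma_k$-indicator.
\item[$(B_k)$] Each element of $\cR_k[e^{\cQ_k}]$ is $k$-regular or has $\sigma_k$-indicator $-\infty$.
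\end{itemize}
\end{thm}

We prove these statements for all arcs together, in the order $A_1,B_1,A_2,B_2,\dots$.

\subsection{Between two scales}

Let $r_n\to\infty$, and let $L_n$ satisfy
\begin{equation}\label{eq:between}
\sigma_{k-1}(r_n)=o(L_n),\qquad L_n=o(\sigma_k(r_n)).
\end{equation}
We use the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorem 4.1.9]{Hor}. Along a subsequence, for all arcs and all $g\in\cR_k$, the functions $L_n^{-1}\log|g(r_n\zeta)|$ converge in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $p_g\le0$ on the sector, or locally uniformly to $p_g=-\infty$. By the maximum principle $p_g$ is either zero or everywhere negative. The $g$ with $p_g<0$ form an ideal, which we call a \emph{limit ideal} of $(r_n,L_n)$.

Fix an arc and a closed disc $D$ in its sector. For a non-zero ideal $\mathfrak p\subset\cR_k$ with generators $g_1,\dots,g_l$, put
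\[
\mu(r)=-\log\max_i\max_{t\in rD}|g_i(t)| .
\]

\begin{lem}\label{lem:slow}
Suppose that $L_n=\mu(r_n)$ satisfies \eqref{eq:between}, and that every limit ideal of $(r_n,L_n)$ equals $\mathfrak p$. Then $\mu(sr_n)/\mu(r_n)\to1$ uniformly for $1\le s\le2$.
\end{lem}

\begin{proof}
Pass to a convergent subsequence. For each arc let $p$ be the maximum of the $p_g$ over a finite set of generators of its limit ideal. For almost every $\zeta$, the points $r_n\zeta$ and the numbers $L_n$ give a test with $\deg g=p_g(\zeta)$ for all $g\in\cR_k$. By \eqref{eq:between}, every $e^q$ of negative degree has degree $-\infty$. So the defect for this test is $p(\zeta)$.

By Proposition~\ref{prop:defect} the functions $p$ of the different arcs agree on overlaps. They define a subharmonic function on $\C^\times$ that is bounded above, and is therefore constant. By Hartogs' lemma, $-\mu(sr_n)/L_n$ tends to this constant uniformly in $s$.
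\end{proof}

\begin{proof}[Proof of $(A_k)$, given $(B_{k-1})$ if $k>1$]
We first find an ideal $\mathfrak p$ such that all elements outside it are $(k-1)$-regular, and such that either $\mathfrak p=0$ or
\begin{equation}\label{eq:mu}
\mu(r)\ge r^\eta\ \text{ for large }r,\qquad \mu/\sigma_{k-1}\to\infty,
\end{equation}
with some $0<\eta<1$. For $k>1$ we take the elements whose $\sigma_{k-1}$-indicator is $-\infty$.

For $k=1$, consider the limit ideals of all sequences $(r_n,r_n^{\eta_0})$ with $0<\eta_0<1$, and let $\mathfrak p$ be a maximal one. Suppose $\mathfrak p\ne0$. For small $\eta$ we have $\limsup\mu(r)/r^\eta=\infty$. If $\mu(r_n)\ge r_n^{\eta'}$ along some sequence, with $0<\eta'<1$, then each limit ideal of $(r_n,r_n^{\eta'})$ contains $\mathfrak p$ and so equals it.

If \eqref{eq:mu} failed, there would be intervals $[r_n,r'_n]$ tending to infinity on which $\mu(r)/r^\eta\ge1$, with value $1$ at $r_n$ and value $2$ at $r_n'$. Lemma~\ref{lem:slow} gives $\mu(sr_n)=(1+o(1))r_n^\eta$ for $1\le s\le2$. This forces $r_n'>2r_n$ and $\mu(2r_n)<(2r_n)^\eta$, a contradiction. So \eqref{eq:mu} holds.

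Whether or not $\mathfrak p$ is zero, it is now the only limit ideal of any sequence $(r_n,r_n^{\eta'})$ with $\eta'$ small. Hence each $g\notin\mathfrak p$ satisfies $\max_{rD}|g|\ge\exp(-r^{\eta'})$ for large $r$. Since $g$ is moderate, Cartan's estimate gives $\log|g|\ge-Mr^{\eta'}\log r$ on the part $r\le|t|\le2r$ of a closed subsector, outside discs whose radii add up to $1$. Let $r$ run through the powers of $2$. By the Borel--Cantelli lemma almost every ray meets only finitely many of these discs. So $g$ is slow.

It remains to show, for any $k$, that the elements of $\mathfrak p\ne0$ have negative indicator. Let $L_n=\mu(r_n)=o(\sigma_k(r_n))$. By \eqref{eq:mu}, every $(k-1)$-regular function has $p_g=0$, so Lemma~\ref{lem:slow} applies. Consequently there is a $\delta>0$ such that, for large $r$,
\[
\mu(r)\le\delta\sigma_k(r)\quad\Longrightarrow\quad\mu(2r)\le2^{\eta/2}\mu(r).
\]
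If the left inequality held for one large $r$, it would hold for all $2^jr$. Then $\mu(2^jr)=O(2^{j\eta/2})$, contrary to \eqref{eq:mu}. So $\mu>\delta\sigma_k$ for large $r$. The indicators of the generators are thus negative in some direction. They are nowhere positive, so they are negative on the whole arc.
\end{proof}

\subsection{At a scale}

Assume $(A_k)$. In this subsection all indicators refer to $\sigma_k$, which is $r^a$ or $r^a\log r$. The elements of $\cR_k$ with negative indicator form a prime ideal $\mathfrak p$. Let $\mathcal A$ be the localization of $\cR_k$ at $\mathfrak p$. Call a direction \emph{good} if it is generic and \eqref{eq:regular} holds there for all elements outside $\mathfrak p$, for all arcs containing it. Almost every direction is good.

The denominators in $\mathcal A$ satisfy $\log|g|=o(\sigma_k)$ on good rays. We define the indicator of an element of $\mathcal A[e^{\cQ_k}]$ to be that of its numerator. It has all the properties listed in Section~\ref{sec:background}, and in good directions it gives the actual growth.

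Choose a $K'$-linear complement $\mathcal A_0$ of $\mathfrak p\mathcal A$ in $\mathcal A$. A \emph{normal sum} is a finite sum $S=\sum e^qg_q$ with $g_q\in\mathcal A_0\setminus\{0\}$, where the $q\in\cQ_k$ are distinct modulo $\cQ_{k-1}$. Normal sums form a vector space. The $g_q$ are $(k-1)$-regular. So the terms of $S$ have distinct sinusoids as indicators, and $h_S$ is the maximum of these.

For a good direction $\theta$, let $d(\theta)$ be the supremum of the defects of all tests on that ray with $L_n=\sigma_k(|t_n|)$. For these tests $\mathcal A(\xi)=\mathcal A$. By Proposition~\ref{prop:defect}, $d(\theta)$ does not depend on the arc.

\begin{lem}\label{lem:normal}
The number $d(\theta)$ is the infimum of all $\rho<0$ such that every $g\in\mathcal A$ has a normal sum $S$ with $h_{g-S}(\theta)\le\rho$.
\end{lem}

\begin{proof}
Let $\rho$ have this property. If $g\in\mathfrak p\mathcal A$, then $h_S(\theta)<0$, so every term of $S$ has negative degree. Hence $d(\theta)\le\rho$.

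Conversely let $d(\theta)<\rho<0$, and fix $g\in\mathcal A$ and a test. Up to an error of degree less than $\rho$, each generator of $\mathfrak p$ is an $\mathcal A$-linear combination of exponentials of negative degree. We may omit those with $q\notin\cQ_k$, which have degree $-\infty$. Write $g$ as an element of $\mathcal A_0$ plus a combination of the generators, substitute these expressions, and repeat with the new coefficients. Each round lowers the degree by a fixed amount. We arrive at a normal sum $S$ with $\deg(g-S)<\rho$, and we discard its terms of degree less than $\rho$.

The sum $S$ might depend on the test. Consider the countably many sets $\{t:|g-S|\le e^{\rho'\sigma_k}\}$, where $\rho'<\rho$ is rational and all terms of $S$ have indicator at least $\rho$ at $\theta$. Finitely many of them cover a tail of the ray. Otherwise we could find a sequence leaving each of them, and it would give a test with no $S$. Two different such sums differ by at least $e^{(\rho-o(1))\sigma_k}$, so their sets are disjoint for large $|t|$. The sets are closed and the ray is connected. Hence a single $S$ serves for the whole tail.
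\end{proof}

\begin{lem}\label{lem:tworay}
Let $\theta_1<\theta_2$ be good directions of one arc with $\theta_2-\theta_1<\pi/a$. Let $g\in\mathcal A[e^{\cQ_k}]$ and let $\ell$ be a sinusoid. If there are normal sums $S_i$ with $h_{g-S_i}(\theta_i)\le\ell(\theta_i)$ for $i=1,2$, then there is a normal sum $S$ with $h_{g-S}\le\ell$ on $[\theta_1,\theta_2]$.
\end{lem}

\begin{proof}
Write $S_2-S_1=S'+S''$, where $S'$ collects the terms whose indicator is at most $\ell$ at $\theta_1$. Put $S=S_1+S'$. Then $h_{g-S}(\theta_1)\le\ell(\theta_1)$, and $g-S=(g-S_2)+S''$.

Suppose that $h_{S''}(\theta_2)>\ell(\theta_2)$. Then near $\theta_2$ the indicator $h_{g-S}$ equals the sinusoid of the dominant term of $S''$. By convexity $h_{g-S}$ is at least this sinusoid at $\theta_1$, where the sinusoid exceeds $\ell$. This is a contradiction. So $h_{g-S}\le\ell$ at both ends, and hence in between.
\end{proof}

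\begin{proof}[Proof of $(B_k)$, given $(A_k)$]
The function $d$ is bounded above by the largest indicator of a generator of $\mathfrak p$. Compact subarcs of our arcs cover the circle, so $d_0=\sup d(\theta)$ is negative. Suppose that $d_0$ is finite. Choose $\delta<\pi/(4a)$ such that every arc of length $4\delta$ lies in one of our arcs. Given a good $\theta$, choose $\delta'\in(\delta,2\delta)$ such that $\theta\pm\delta'$ are good. For $d_0<\rho<0$, apply the two lemmas with the sinusoid that equals $\rho$ at $\theta\pm\delta'$. They give $d(\theta)\le\rho/\cos(a\delta)$. Therefore
\[
d_0\le d_0/\cos(a\delta)<d_0,
\]
which is absurd. So $d\equiv-\infty$.

In good directions, every $g\in\cR_k[e^{\cQ_k}]$ can now be approximated to any order by normal sums. Suppose that $h_g$ is finite. On a short closed subarc with good ends, choose a sinusoid $\ell<h_g$. Lemma~\ref{lem:tworay} gives a normal sum $S$ with $h_{g-S}\le\ell$ on the subarc. Outside finitely many directions one term $e^qg_q$ of $S$ dominates, and $g=e^qg_q(1+\text{negligible})$ on good rays. Since $g_q$ is $(k-1)$-regular, $g$ is $k$-regular.
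\end{proof}

\section{Asymptotics of the monodromy}\label{sec:main}

\begin{thm}\label{thm:main}
Let $f\not\equiv0$ be a monodromy function of a meromorphic family. Then \eqref{eq:main} and \eqref{eq:allorders} hold on each of the open sectors between finitely many rays. The exponents $q$ of the traces of all loops lie in one finitely generated group.
\end{thm}

\begin{proof}
Choose $k$ so large that $\cQ_k=\cQ$ and $\log|f|\le M\sigma_k$. Then $f\in\cR_k[e^{\cQ_k}]$ for every arc. The function $f$ is holomorphic on a full punctured neighbourhood of infinity. If its indicator were $-\infty$ on one arc, it would be so everywhere, and $f$ would vanish. By Theorem~\ref{thm:regular}, $f$ is therefore $k$-regular on every arc.

So finitely many rays cut out sectors, on almost every ray of which $\log|e^{-q}f|=O(|t|^\eta)$ for all $\eta>0$. Here $q\in\cQ$ depends only on the sector, and it is determined by this property. By the Phragm\'en--Lindel\"of principle on thin subsectors, the upper bound is uniform. For traces we can use one base point for all loops, and hence one group $\cQ$.

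Fix one of the sectors. Repeat the construction with an additional arc, centred at a direction of this sector that is not a wall. By \eqref{eq:regular} and Proposition~\ref{prop:expand}, there are Nilsson functions $\nu_1,\nu_2$, neither of them negligible, such that $\nu_2e^{-q}f-\nu_1$ is negligible on one ray. Take $\nu_1,\nu_2$ holomorphic on the sector. For small $\delta$, the $r^\delta$-indicator of this difference is nowhere positive and is negative on that ray. So it is negative throughout the sector. This proves \eqref{eq:allorders}.

By Lemma~\ref{lem:nilsson}, $\nu_i=t^{\alpha_i}(\log t)^{p_i}(\Theta_i(\log t)+o(1))$. Consider
\[
G=e^{-q}f\;t^{\alpha_2-\alpha_1}(\log t)^{p_2-p_1}
\]
as a holomorphic function of $\log t$ on a half-strip. It satisfies $(\Theta_2+o(1))G=\Theta_1+o(1)$. The real translates of $\Theta_2$ form a normal family with no limit equal to zero. So each point of a closed substrip is the centre of a circle, with radius between $\delta$ and $2\delta$, on which $|\Theta_2|\ge c$. By the maximum principle $G$ is bounded.

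Choose real translations tending to $+\infty$ along which $\Theta_1$ and $\Theta_2$ converge to themselves. A limit of the corresponding translates of $G$ is holomorphic and equals $\Theta=\Theta_1/\Theta_2$. So $\Theta$ has no poles in the strip. The maximum principle on the same circles now gives $G-\Theta\to0$. Returning to the original parameter $\epsilon$ yields \eqref{eq:main}.
\end{proof}

\begin{cor}\label{cor:order}
A monodromy function $f$ is either meromorphic at $\epsilon=0$, or satisfies
\[
\log\max_{|\epsilon|=r}|f|\sim c\,r^{-a}|\log r|^{j}\qquad(r\to0)
\]
with $c>0$, $a\in\Q_{>0}$ and $j\in\{0,1\}$. If $f\not\equiv0$ is a trace of holonomy and the family is gauge equivalent to one with a pole of order $a'>0$, then all exponents of $f$ are $O(|\epsilon|^{-a'})$.
\end{cor}

\begin{proof}
Let $\sigma$ be the largest scale among the finitely many exponents of $f$, or $\sigma_0$ if they all vanish. The Phragm\'en--Lindel\"of principle on thin sectors around the exceptional rays gives $\log|f|\le M\sigma$ everywhere. If $\sigma=\sigma_0$, then $f$ is meromorphic.

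Otherwise the $\sigma$-indicator is not identically zero. Its maximum is positive, since else it would be negative everywhere and $f$ would vanish. The maximum of $|\Theta|$ on any real translate of a fixed vertical segment is bounded below. So \eqref{eq:main} gives the matching lower bound on every small circle. For the last statement, Gronwall's inequality gives $\log|f|\le M|\epsilon|^{-a'}$, which bounds $\sigma$.
\end{proof}

\begin{cor}\label{cor:eigen}
On almost every ray, the eigenvalues $|\mu_1|\ge\dots\ge|\mu_n|$ of the holonomy of every loop satisfy
\[
\log|\mu_i|=\Re q_i+O(\log|t|),\qquad q_i\in\cQ\otimes\Q .
\]
\end{cor}

\begin{proof}
Apply Cartan's estimate to the function $G$ above on the $j$-th unit piece of the half-strip, with $\delta=j^{-2}$. By the Borel--Cantelli lemma, $\log|f|=\Re q+O(\log|t|)$ on almost every ray. Apply this to the countably many non-zero coefficients of the characteristic polynomials of all loops. Up to a bounded error, the $\log|\mu_i|$ are the slopes of the Newton polygon formed from the logarithms of the moduli of these coefficients. On a generic ray the real parts of the elements of $\cQ\otimes\Q$ are eventually totally ordered, and the claim follows.
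\end{proof}

In particular, along these rays the limiting translation lengths on the asymptotic cone of the symmetric space, which \cite{KNPS} construct with an ultrafilter, can be compared with genuine limits of the normalized $\log|\mu_i|$, and these limits need no ultrafilter.

\section{An example}\label{sec:example}

We show that logarithms cannot be omitted from $q$. Let $C$ be the genus two curve $y^2=1-x^6$, and let $\gamma$ be its real oval. Parametrize $\gamma$ by $s$ with $ds=dx/y$. On the trivial bundle consider the meromorphic family
\[
\nabla=d-\begin{pmatrix}t^2x&t^2\\ t&-t^2x\end{pmatrix}\frac{dx}{y}.
\]
Its spectral curve has nodes over the two points with $x=0$, and $\gamma$ passes through both of these points.

For $t>0$, a constant diagonal conjugation makes the matrix real and symmetric along $\gamma$. Its eigenvalues are $\pm\lambda$ with $\lambda=t^2\sqrt{x^2+1/t}\ge t^{3/2}$. Its orthonormal eigenframe is rotated by the angle $\beta\in(0,\pi/2)$ with $\cot2\beta=t^{1/2}x$. This angle has bounded total variation, and $d\beta/ds=O(t^{1/2})$. In the eigenframe, the Riccati equation for the dominant solution therefore has a periodic solution of size $O(1/t)$. It follows that
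\[
\log\Tr\Hol_\gamma=\oint_\gamma\lambda\,ds+o(1)
=2t^2\int_{-1}^1\frac{\sqrt{x^2+1/t}}{\sqrt{1-x^6}}\,dx+o(1).
\]
Write $(1-x^6)^{-1/2}$ as $1$ plus a function vanishing to sixth order at $0$. The first part of the integral is $\sqrt{1+1/t}+t^{-1}\operatorname{arsinh}\sqrt t$. In the second part we may expand the numerator to first order in $1/t$, with error $O(t^{-2})$. Hence
\[
\log\Tr\Hol_\gamma=Zt^2+t\log t+Z't+O(1),\qquad Z=4\int_0^1\frac{x\,dx}{\sqrt{1-x^6}},
\]
for a constant $Z'$. The leading term is the one predicted by the spectral curve. The quotient of the trace by $e^{Zt^2}$ still grows faster than any exponential in $t$.

\appendix
\section{Invariance of the defect}\label{app}

We prove Proposition~\ref{prop:defect}. Fix a test, and let $\Omega$ be the ultrapower of $\C$ for its ultrafilter. This is an algebraically closed field. The elements of degree at most $0$ form a valuation ring $\cO$, whose maximal ideal consists of the elements of negative degree. The residue field has characteristic zero. We regard functions of $t$ as elements of $\Omega$ by evaluating them at the $t_n$.

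For $q\in\cQ\setminus\cQ_{k-1}$ we have $\deg e^q\ne0$. So the residue field of $K$ is $K'$, and $\cO\cap K$ is a localization of the ring generated over $K'$ by the \emph{small exponentials}, that is, the $e^q$ of negative degree.

We use Robinson's quantifier elimination for algebraically closed valued fields, in the language with one sort for the field and one for the value group \cite[Theorem 2.1.1]{HHM}. It has the following consequence. Let $D\subset\Omega$ be definable with parameters from a subfield $E$ and from the value group. Then membership of $w$ in $D$ depends only on the valuations of $P(w)$ for finitely many polynomials $P$ over $E$.

Let $\xi,\xi'$ be the two charts, and fix $d(\xi)<\rho<0$. Write $w\equiv w'$ if $\deg(w-w')\le\rho$. By symmetry it suffices to show that $d(\xi')\le\rho$.

\medskip
\emph{Step 1: an exact model for $\xi$.} Write $\xi=(y,z)$, where the residues of $y$ are a transcendence basis over $K'$ of the residue field of $\mathcal A(\xi)$. The minimal polynomials of the residues of the $z_j$ give polynomials $G_j(Y,Z_j)$ over $K'$ with
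\[
\deg G_j(y,z_j)<0,\qquad\deg\frac{\partial G_j}{\partial Z_j}(y,z_j)=0 .
\]
Since $d(\xi)<\rho$, we have $G_j(y,z_j)\equiv H_j(y,z)$. Here $H_j$ is a sum of small exponentials times rational functions over $K'$ whose denominators have degree $0$ at $\xi$. The system $G_j(y,Z_j)=H_j(y,Z)$ has invertible Jacobian modulo the maximal ideal. By Hensel's lemma it has a solution $\xi_*=(y,z_*)\equiv\xi$.

Let $\mathcal B$ be the localization of $(\cO\cap K)[\xi_*]$ at its elements of degree $0$. The residues of $y$ are algebraically independent, so $\mathcal B$ contains the valuation ring $\cO\cap K(y)$. It is a local ring of an \'etale algebra over that valuation ring. Hence $\mathcal B$ is itself a valuation ring, namely $\cO\cap K(\xi_*)$. Its residue field is that of $\mathcal A(\xi)$.

Let $E\subset\Omega$ be the henselization of $K(\xi_*)$. Modulo the elements of degree at most $\rho$, every non-unit of $\mathcal B$ is nilpotent. This quotient ring is therefore already henselian. It follows that every element of $\cO\cap E$ is congruent to an element of $\mathcal B$.

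\medskip
\emph{Step 2: $\xi'$ is congruent to a tuple in $\mathcal B$.} Fix an entry $w_0$ of $\xi'$. Consider the solutions $(\tilde\xi,\tilde\xi')$ in $\cO$ of the equations of Proposition~\ref{prop:compare} that satisfy $\tilde\xi\equiv\xi_*$. Let $D$ be the set of values of the corresponding entry of $\tilde\xi'$. This set is definable over $E$ and the value group, and it contains $w_0$. Applying Proposition~\ref{prop:compare} at each $t_n$ shows that all elements of $D$ are congruent to $w_0$.

Membership in $D$ depends only on the valuations of $w-w_1,\dots,w-w_l$, for certain $w_i$ algebraic over $E$. Suppose that no $w_i$ is congruent to $w_0$. Choose $w$ with
\[
\rho<\deg(w-w_0)<\min_i\deg(w_i-w_0).
\]
Then $w\in D$, although $w\not\equiv w_0$. So we may assume that $w_1\equiv w_0$.

Being congruent to all elements of $D$ is again a definable property. Since $E$ is henselian, the conjugates of $w_1$ over $E$ give the same valuations to all polynomials over $E$. So they are all congruent to $w_0$. Their mean lies in $E$ and is congruent to $w_0$ as well; this averaging is due to Ax \cite{Ax}. By Step 1 there is a tuple $\xi'_*\equiv\xi'$ in $\mathcal B$.

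In particular, the residue field of $\mathcal A(\xi')$ is contained in that of $\mathcal A(\xi)$. By symmetry the two are equal.

\medskip
\emph{Step 3: expansion in the second chart.} Choose finitely many small exponentials $m_1,\dots,m_s$, including those in the $H_j$, such that $\xi'_*$ lies in the localization $\mathcal B_0$ of $K'[m_1,\dots,m_s,\xi_*]$ at its elements of degree $0$. The $G_j$ generate the maximal ideal of the corresponding localization of $K'[Y,Z]$, and $G_j(\xi_*)=H_j(\xi_*)$. So the $m_i$ generate the maximal ideal of $\mathcal B_0$. The residues of $\xi'_*$ generate its residue field. Therefore
\[
\mathcal B_0=\mathcal A(\xi'_*)+\sum_im_i\mathcal B_0 .
\]

Let $g(\xi')\in\mathcal A(\xi')$ have negative degree. Then $g(\xi'_*)$ lies in $\sum m_i\mathcal B_0$. Substitute the last identity repeatedly, until the products of the $m_i$ in the remainder have degree at most $\rho$. We obtain
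\[
g(\xi'_*)\equiv\sum e^q\,g_q(\xi'_*),
\]
with small exponentials $e^q$ and rational functions $g_q$ over $K'$ whose denominators have degree $0$. Since $\xi'_*\equiv\xi'$, the same congruence holds with $\xi'$ in place of $\xi'_*$. Hence $d(\xi')\le\rho$. \qed

\end{document}
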